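# The finitistic dimension of group algebras and coarse geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Talelli has conjectured that if the integral group ring of a group $G$ has finite finitistic dimension, then its injective modules have finite projective dimension. We prove this for a class that contains all groups of weak finite decomposition complexity and is closed under coarse embeddings, extensions and Kropholler's operation $\mathbf{LH}$. The conjecture for arbitrary groups is not settled. For groups in our class, periodic cohomology after some steps is equivalent to the existence of a free action on a finite dimensional homotopy sphere. We also show that every infinite Kazhdan group, finitely presented or not, has asymptotic dimension and rational homological dimension at least two.

## 0. Introduction

The dimension of a space is often estimated by cutting the space into simpler pieces. Each cut worsens the estimate, so a transfinite sequence of cuts gives no estimate at all. Matters are different if one knows that the dimension takes no finite value above some integer $n$. The loss caused by a cut can then be recovered before the next cut is made.

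In homological algebra, such a gap is measured by the finitistic dimension $\operatorname{Findim}R$ of a ring $R$, the supremum of the finite projective dimensions of $R$-modules. Gedrich and Gruenberg [GG] introduced two related invariants. The supremum of the projective dimensions of injective modules is denoted by $\operatorname{spli}R$, and the supremum of the injective dimensions of projective modules by $\operatorname{silp}R$. For every group $G$ we have
$$\operatorname{Findim}\mathbb ZG\le \operatorname{silp}\mathbb ZG\le \operatorname{spli}\mathbb ZG .$$
One part of a conjecture of Talelli [T2] (see also [BDT]) asserts that the last number is finite whenever the first one is.

Cornick and Kropholler [CK] proved that the three numbers agree for groups in Kropholler's class $\mathbf H\mathfrak F$ [K]. They also agree for $\mathbf{LH}\mathfrak F$-groups and for groups of type $\Phi$; see [T2, Bi]. Emmanouil and Ren [ER] obtained related results on acyclic complexes by iterating the operations $\mathbf{LH}$ and $\Phi$. These arguments reduce a question about $G$ to its subgroups. Here we cut $G$ into subsets, following the decompositions of Guentner, Tessera and Yu [GTY1, GTY2].

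Let $\mathfrak D$ be the smallest class of groups with the following properties:

(a) It contains the countable groups of weak finite decomposition complexity.

(b) It contains every group that coarsely embeds into one of its members.

(c) It is closed under extensions and directed unions.

(d) It contains every group $G$ that has a finite dimensional contractible $G$-CW-complex with stabilizers in $\mathfrak D$.

Thus $\mathfrak D$ contains all groups of finite asymptotic dimension and all groups that coarsely embed into an $\mathbf{LH}\mathfrak F$-group. Let $B(G)$ be the module of bounded integer valued functions on $G$.

**Theorem.** *The following conditions are equivalent for a group $G\in\mathfrak D$:*

*(i) $\operatorname{Findim}\mathbb ZG<\infty$,*

*(ii) $\operatorname{pd}_{\mathbb ZG}B(G)<\infty$,*

*(iii) $\operatorname{spli}\mathbb ZG<\infty$.*

*Moreover, $\operatorname{Findim}\mathbb ZG=\operatorname{silp}\mathbb ZG=\operatorname{spli}\mathbb ZG$.*

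The three invariants are all infinite if $\mathbb Z^n$ coarsely embeds into $G$ for every $n$ (Proposition 3.6). These results fall short of the full conjecture, which remains open for the groups that are covered by neither of them.

Section 2 deals with the closure properties (b), (c) and (d), and Section 3 with (a). In Section 4 we verify, for $\mathfrak D$-groups, the conjecture of Mislin and Talelli on free actions on homotopy spheres. We also show there that no Kazhdan group has asymptotic dimension one. For finitely presented groups, this last statement follows from [FW, Ge].

*Notations and terminology.* Modules are left modules, unless stated otherwise. The coefficient ring $k$ is either $\mathbb Z$ or a field. Unadorned tensor products are taken over $k$, and groups act on them diagonally. We write $\operatorname{pd}$ and $\operatorname{fd}$ for the projective and flat dimensions.

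## 1. Preliminaries

We collect here the facts about finitistic dimensions, modules of functions and coarse geometry that are needed later.

**I. Finitistic dimensions.** Let $\operatorname{wFindim}R$ be the supremum of the finite flat dimensions of $R$-modules. Since Tor commutes with direct sums and direct limits, we have:

**Lemma 1.1.** *If $\operatorname{wFindim}R<\infty$, then the class of modules of finite flat dimension is closed under direct sums, direct summands and direct limits. It contains every module that has a finite resolution by its members.* $\square$

We use two known results.

**(J)** If $\operatorname{Findim}R<\infty$, then every flat module has finite projective dimension [J, Proposition 6]. Hence so does every module of finite flat dimension, and $\operatorname{wFindim}R\le\operatorname{Findim}R$.

**(GG)** For every group $G$ we have $\operatorname{Findim}kG\le\operatorname{silp}kG\le\operatorname{spli}kG$. The second inequality is proved in [GG]. The first holds because $\operatorname{pd}M=m<\infty$ implies that $\operatorname{Ext}^m(M,P)\ne0$ for some free module $P$.

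**II. Functions with finite image.** For a set $S$, let $B(S)$ be the $k$-algebra of functions $S\to k$ with finite image. It is the directed union of the free modules of functions that are constant on the parts of a finite partition of $S$. Hence $B(S)$ is $k$-flat. For the same reason, $B(S)\otimes V$ is the module of functions $S\to V$ with finite image, for any $k$-module $V$.

A group $G$ acts on $B(G)$ by $(gb)(x)=b(xg)$. This module goes back to Kropholler and Talelli [KT]. The inclusion $k\to B(G)$ of the constant functions is $kG$-linear and splits over $k$.

If $V$ is a $kG$-module, then the diagonal module $kG\otimes V$ is induced from the underlying $k$-module of $V$. Therefore, tensoring with a $k$-flat module does not increase flat dimension, and tensoring with a $k$-free module does not increase projective dimension. The next argument is taken from [CK].

**Lemma 1.2.** *If $\operatorname{pd}_{kG}B(G)<\infty$, then $\operatorname{Findim}kG=\operatorname{silp}kG=\operatorname{spli}kG<\infty$.*

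*Proof.* Let $I$ be an injective $kG$-module, and choose an exact sequence $0\to V_1\to V_0\to I\to0$ with $V_0$ free. Both $V_0$ and $V_1$ are $k$-free. Tensoring with $B(G)$, we find that $\operatorname{pd}(B(G)\otimes I)\le\operatorname{pd}B(G)+1$.

The monomorphism $I\to B(G)\otimes I$ splits, since $I$ is injective. So $\operatorname{spli}kG$ is finite, and is therefore at most $\operatorname{Findim}kG$. Now apply (GG). $\square$

**Lemma 1.3.** *Let $G$ be a group.*

*(i) If $H\subseteq G$ is a subgroup, then the $kH$-module $B(G)$ is a direct summand of $B(H)\otimes B(G)$.*

*(ii) If $Q$ is a quotient of $G$, then the $kG$-module $B(G)$ is a direct summand of $B(Q)\otimes B(G)$.*

*Proof.* (i) A choice of coset representatives gives a map $\rho:G\to H$ with $\rho(gh)=\rho(g)h$ for all $g\in G$ and $h\in H$. The $kH$-linear map $a\otimes b\mapsto(a\circ\rho)\,b$ is a left inverse of $b\mapsto1\otimes b$.

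(ii) Use the quotient homomorphism in place of $\rho$. $\square$

**III. Coarse geometry.** A map of groups $f:H\to G$, not necessarily a homomorphism, is a *coarse embedding* if the following holds for every subset $E\subseteq H\times H$:
$$\{x^{-1}y:(x,y)\in E\}\text{ is finite}\iff\{f(x)^{-1}f(y):(x,y)\in E\}\text{ is finite}.$$
Subgroup inclusions are examples.

Let $G$ be countable, and equip it with a left invariant metric $\operatorname{dist}$ whose balls are finite. A *family* is an indexed collection $\mathcal X=(X_i)_{i\in I}$ of non-empty subsets of $G$. It is *bounded* if the diameters of its members have a common bound.

We say that $\mathcal X$ is *$(d,r)$-decomposable over* a family $\mathcal Y$ if every $X_i$ is a union of subsets, called pieces, which can be coloured by $0,\dots,d$ in such a way that:

- distinct pieces of $X_i$ with the same colour are at distance greater than $r$;
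- every piece is contained in a member of $\mathcal Y$.

We have $\operatorname{asdim}G\le d$ if, for every $r$, the family $\{G\}$ is $(d,r)$-decomposable over a bounded family.

Consider the smallest collection of families that contains the bounded ones and has the following property. If there is an integer $d$ such that, for every $r$, the family $\mathcal X$ is $(d,r)$-decomposable over some family in the collection, then $\mathcal X$ is in the collection. The group $G$ has *weak finite decomposition complexity* if $\{G\}$ belongs to this collection. This is the notion of [GTY2], phrased in terms of subsets of $G$. The case $d=1$ gives finite decomposition complexity [GTY1].

## 2. Test functors and the class $\mathfrak T$

We now strengthen Talelli's assertion by allowing the finitistic hypothesis to be imposed on an auxiliary ring. The stronger assertion has the advantage of passing through coarse embeddings.

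Let $G$ be a group and $R$ a ring. An additive functor $F$ from $kG$-modules to $R$-modules is *admissible* if it is exact, it commutes with direct sums, and $F(kG)$ is flat. Such a functor commutes with direct limits, so it preserves flat modules by Lazard's theorem. In particular, composites of admissible functors are admissible. Examples are induction from a subgroup and tensoring with a $k$-flat module.

We call an admissible functor $F$ a *test functor* for $G$ if $\operatorname{wFindim}R<\infty$. Let $\mathfrak T$ be the class of those groups $G$ for which $F(B(G))$ has finite flat dimension, for every test functor $F$.

**Proposition 2.1.** *If $G\in\mathfrak T$ and $\operatorname{Findim}kG<\infty$, then $\operatorname{pd}_{kG}B(G)<\infty$.*

*Proof.* By (J), the identity functor is a test functor. So $B(G)$ has finite flat dimension. By (J) again, it has finite projective dimension. $\square$

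The functor in the next proof is a version of the induction along a coarse embedding that was used by Shalom [Sh2], Sauer [Sa] and Li [L].

**Proposition 2.2.** *If $H$ coarsely embeds into a group $G\in\mathfrak T$, then $H\in\mathfrak T$.*

*Proof.* Let $f:H\to G$ be a coarse embedding. For a $kG$-module $N$, put
$$\Psi(N)=\{u:H\to N\ :\ \text{the map }x\mapsto f(x)^{-1}u(x)\text{ has finite image}\}.$$
Let $H$ act by $(hu)(x)=u(xh)$. This preserves $\Psi(N)$, because for fixed $h$ there are only finitely many elements $f(x)^{-1}f(xh)$. As a $k$-module, $\Psi(N)$ is naturally isomorphic to $B(H)\otimes N$. Hence $\Psi$ is exact and commutes with direct sums.

We show that $\Psi(kG)$ is flat over $kH$. Its elements are the functions $w\in B(H\times G)$ for which $f(x)^{-1}g$ takes finitely many values as $(x,g)$ runs through the support of $w$. The group $H$ acts on the first variable only.

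For a finite set $E\subseteq G$, let $W_E$ be the submodule of those $w$ that are supported on $H\times f(H)E$. Then $\Psi(kG)$ is the directed union of the submodules $W_E$. For each $g\in f(H)E$, choose $x_g\in H$ with $f(x_g)^{-1}g\in E$. On any subset of $H\times f(H)E$, if one of the three functions
$$f(x)^{-1}g,\qquad f(x_g)^{-1}f(x),\qquad x_g^{-1}x$$
takes finitely many values, then so do the other two. Consequently, $W_E$ is the direct sum of the $H$-translates of the $k$-submodule of functions supported on the pairs $(x_g,g)$. Thus $W_E\cong kH\otimes B(f(H)E)$ is flat. It follows that $\Psi$ is admissible.

The inclusion $k\to B(G)$ induces a map $B(H)=\Psi(k)\to\Psi(B(G))$. If $u\in\Psi(B(G))$, then the functions $u(x)$ are translates of finitely many elements of $B(G)$. So the function $x\mapsto u(x)(1)$ lies in $B(H)$. Sending $u$ to this function gives a $kH$-linear left inverse of the map above. Hence $B(H)$ is a direct summand of $\Psi(B(G))$.

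Finally, let $F$ be a test functor for $H$. Then $F\Psi$ is a test functor for $G$. Therefore $F\Psi(B(G))$ has finite flat dimension, and so does its summand $F(B(H))$. $\square$

**Lemma 2.3.** *Let $F$ be a test functor for $G$ and $H\subseteq G$ a $\mathfrak T$-subgroup. Then $F(k[G/H]\otimes B(G))$ has finite flat dimension.*

*Proof.* The functor $N\mapsto F(\operatorname{ind}_H^G(N\otimes B(G)))$ is a test functor for $H$. Its value at $B(H)$ therefore has finite flat dimension. By Lemma 1.3(i), that value has $F(\operatorname{ind}_H^G\operatorname{res}_H^GB(G))$ as a summand. It remains to note that $\operatorname{ind}_H^G\operatorname{res}_H^GB(G)\cong k[G/H]\otimes B(G)$. $\square$

The first two parts of the next result follow Kropholler's method [K].

**Proposition 2.4.** *A group $G$ belongs to $\mathfrak T$ in each of the following cases:*

*(i) There is a finite dimensional contractible $G$-CW-complex with stabilizers in $\mathfrak T$.*

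*(ii) The group $G$ is a directed union of $\mathfrak T$-subgroups.*

*(iii) There is a normal subgroup $N\subseteq G$ such that $N$ and $Q=G/N$ belong to $\mathfrak T$.*

*Proof.* Let $F$ be a test functor for $G$, with values in $R$-modules, and put $n=\operatorname{wFindim}R$.

(i) Tensor the cellular chain complex with $B(G)$ and apply $F$. We obtain a finite resolution of $F(B(G))$ by direct sums of modules of the form considered in Lemma 2.3. Now use Lemma 1.1.

(ii) If $G=\bigcup_\lambda H_\lambda$, then $k=\varinjlim k[G/H_\lambda]$. Hence $F(B(G))=\varinjlim F(k[G/H_\lambda]\otimes B(G))$, and Lemmas 2.3 and 1.1 apply.

(iii) Let $P_*$ be a free resolution of $B(G)$, with $n$-th syzygy $K$. The module $K$ is $k$-flat. For every $k$-flat $kG$-module $V$, the complex $F(V\otimes P_*)$ is a flat resolution of $F(V\otimes B(G))$, with $n$-th syzygy $F(V\otimes K)$.

Take $V=kQ$. Lemma 2.3 shows that $F(kQ\otimes K)$ is flat, so $V\mapsto F(V\otimes K)$ is a test functor for $Q$. Hence $F(B(Q)\otimes K)$ has finite flat dimension. The same is then true of $F(B(Q)\otimes B(G))$. By Lemma 1.3(ii), the module $F(B(G))$ is a summand of the latter. $\square$

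## 3. Groups of weak finite decomposition complexity

In Section 2 a subgroup $H$ entered through the module $k[G/H]\otimes B(G)$. We now attach a module to any family of subsets, and estimate its flat dimension by a Mayer–Vietoris argument. Until the end of the proof of Theorem 3.5, the group $G$ is countable and carries a metric as in §1.III.

For a family $\mathcal X=(X_i)_{i\in I}$, put
$$A(\mathcal X)=\{a\in B(I\times G):\ \operatorname{dist}(g,X_i)\text{ is bounded on the support of }a\}.$$
The group $G$ acts by right translation in the variable $g$. This is well defined, since right translation by $h$ moves every point by $\operatorname{dist}(1,h)$. We note three properties of this construction.

(1) We have $A(\{G\})=B(G)$.

(2) The module $A(\mathcal X)$ is unchanged if each $X_i$ is replaced by a set within a fixed Hausdorff distance of it.

(3) If $\mathcal X$ is bounded, then $A(\mathcal X)$ is flat. Indeed, by (2) we may assume that each $X_i$ is a point, and then $A(\mathcal X)\cong kG\otimes B(I)$.

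We resolve $A(\mathcal X)$ by an equivariant form of the uniformly finite chain complex of Block and Weinberger [BW]. A *$q$-simplex* of $\mathcal X$ is a tuple $\sigma=(i,x_0,\dots,x_q)$ with $x_0,\dots,x_q\in X_i$. For a set $\Sigma$ of $q$-simplices, put
$$C(\Sigma)=\{c\in B(\Sigma\times G):\ \max_j\operatorname{dist}(g,x_j)\text{ is bounded on the support of }c\}.$$
Again, $G$ acts on the variable $g$. We write $C_q(\mathcal X)$ for this module when $\Sigma$ consists of all $q$-simplices.

For fixed $(i,g)$, an element $c\in C_q(\mathcal X)$ determines a finitely supported ordered $q$-chain $c_{i,g}$ on the set $X_i$. Applying the usual boundary and augmentation to each $c_{i,g}$ defines maps
$$\cdots\to C_1(\mathcal X)\to C_0(\mathcal X)\to A(\mathcal X)\to0 .$$
The number of simplices occurring in $c_{i,g}$ is bounded independently of $(i,g)$. So these maps do preserve the property of having finite image.

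**Lemma 3.1.** *The complex $C_*(\mathcal X)$ is a flat resolution of $A(\mathcal X)$.*

*Proof.* Suppose that the simplices in $\Sigma$ have bounded diameter. Then $C(\Sigma)$ is the direct sum of the translates of the $k$-submodule of functions supported on the pairs $(\sigma,x_0)$. So $C(\Sigma)\cong kG\otimes B(\Sigma)$ is flat. The module $C_q(\mathcal X)$ is a directed union of such modules, and is therefore flat too.

For each $(i,g)$, choose a point $p(i,g)\in X_i$ nearest to $g$. Take the cone of each chain $c_{i,g}$ with apex $p(i,g)$, and send $a\in A(\mathcal X)$ to the $0$-chains $a(i,g)\,p(i,g)$. Since the apex is a nearest point, this respects the support conditions. It defines a $k$-linear contraction of the augmented complex. $\square$

Fix an admissible functor $F$ with values in $R$-modules. For a family $\mathcal Y$, let
$$\delta(\mathcal Y)=\sup\ \operatorname{fd}_RF(A(\mathcal Z)),$$
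where $\mathcal Z$ runs through the families each of whose members is contained in a member of $\mathcal Y$. By (3), we have $\delta(\mathcal Y)\le0$ if $\mathcal Y$ is bounded. Write $N_r(Y)$ for the closed $r$-neighbourhood of a set $Y$.

**Lemma 3.2.** *Suppose that, for some fixed $r$, every member of $\mathcal Z$ lies in the $r$-neighbourhood of a member of $\mathcal Y$. Then $\operatorname{fd}_RF(A(\mathcal Z))\le\delta(\mathcal Y)$.*

*Proof.* If $Z\subseteq N_r(Y)$, then $Y\cap N_r(Z)$ is a subset of $Y$ within Hausdorff distance $r$ of $Z$. Now use (2). $\square$

**Proposition 3.3.** *Let $d,m\ge0$. Suppose that, for every $r$, the family $\mathcal X$ is $(d,r)$-decomposable over a family $\mathcal Y$, depending on $r$, with $\delta(\mathcal Y)\le m$. Then $\delta(\mathcal X)\le m+d$.*

*Proof.* The hypothesis is inherited by families of subsets of members of $\mathcal X$. So it suffices to prove that $\operatorname{fd}F(A(\mathcal X))\le m+d$.

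Fix a right $R$-module $L$. For a complex $D$ of $kG$-modules, put
$$h_q(D)=H_q(L\otimes_RF(D)).$$
By Lemma 3.1, we have $h_q(C_*(\mathcal Z))=\operatorname{Tor}^R_q(L,F(A(\mathcal Z)))$ for every family $\mathcal Z$.

Let $C^r\subseteq C_*(\mathcal X)$ be the subcomplex supported on the simplices of diameter at most $r$. Then $h_q(C_*(\mathcal X))=\varinjlim_rh_q(C^r)$. It is therefore enough to find, for each $r$, a subcomplex $D$ such that
$$C^r\subseteq D\subseteq C_*(\mathcal X)\qquad\text{and}\qquad h_q(D)=0\ \text{ for }q>m+d .$$

Choose a $(d,2r)$-decomposition of $\mathcal X$ over a family $\mathcal Y$ with $\delta(\mathcal Y)\le m$. Replace each piece $P$ of $X_i$ by $X_i\cap N_r(P)$. The enlarged pieces of $X_i$ that have a given colour are pairwise disjoint. Moreover, every simplex of diameter at most $r$ lies in an enlarged piece.

For a non-empty set $J\subseteq\{0,\dots,d\}$, let $\Sigma_J$ be the set of simplices $(i,x_0,\dots,x_q)$ which, for every $j\in J$, lie in a single enlarged piece of $X_i$ of colour $j$. This set is closed under taking faces. Let $D_J\subseteq C_*(\mathcal X)$ be the subcomplex supported on it.

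Let $\mathcal Z_J$ be the family of non-empty intersections $\bigcap_{j\in J}P_j$, indexed by the tuples $(i,(P_j)_{j\in J})$, where $P_j$ is an enlarged piece of $X_i$ of colour $j$. Since enlarged pieces of one colour are disjoint, the simplices of $\mathcal Z_J$ correspond bijectively to the elements of $\Sigma_J$. Hence $D_J\cong C_*(\mathcal Z_J)$, and Lemma 3.2 gives
$$h_q(D_J)=0\qquad\text{for }q>m.\tag{4}$$

Let $D=\sum_jD_{\{j\}}$, so that $C^r\subseteq D$. Consider the Mayer–Vietoris sequence of complexes
$$0\to D_{\{0,\dots,d\}}\to\cdots\to\bigoplus_{|J|=2}D_J\to\bigoplus_{|J|=1}D_J\to D\to0.\tag{5}$$
It is split exact in each degree. To see this, sort the simplices $\sigma$ according to the set $T=\{j:\sigma\in\Sigma_{\{j\}}\}$. In each degree, this decomposes (5) into a finite direct sum indexed by the non-empty sets $T$. The summand indexed by $T$ is the tensor product of a module with the augmented chain complex of the simplex on $T$.

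So (5) remains exact after applying $L\otimes_RF(\_)$. Breaking it into short exact sequences and using (4), we obtain $h_q(D)=0$ for $q>m+d$. $\square$

Taking $F$ to be the identity and $m=0$, we obtain the following bound. It is close in spirit to the vanishing theorem for groupoid homology in [BDGW].

**Corollary 3.4.** *For every countable group $G$ we have $\operatorname{fd}_{kG}B(G)\le\operatorname{asdim}G$.* $\square$

**Theorem 3.5.** *Every countable group of weak finite decomposition complexity belongs to $\mathfrak T$.*

*Proof.* Let $F$ be a test functor and put $n=\operatorname{wFindim}R$. Consider the collection of families $\mathcal X$ with $\delta(\mathcal X)\le n$. It contains the bounded families.

Suppose that, for some $d$ and every $r$, the family $\mathcal X$ is $(d,r)$-decomposable over a family in this collection. Proposition 3.3 gives $\delta(\mathcal X)\le n+d$. Since every finite flat dimension over $R$ is at most $n$, we actually have $\delta(\mathcal X)\le n$.

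Thus the collection has the closure property of §1.III, and so it contains $\{G\}$. By (1), we conclude that $\operatorname{fd}F(B(G))\le n$. $\square$

*Proof of the Theorem in the Introduction.* Let $k=\mathbb Z$. Theorem 3.5 and Propositions 2.2 and 2.4 show that $\mathfrak D\subseteq\mathfrak T$. Hence (i) implies (ii), by Proposition 2.1. Condition (ii) implies (iii) by Lemma 1.2, and (iii) implies (i) by (GG).

If the three conditions hold, then the invariants agree by Lemma 1.2. Otherwise, they are all infinite by (GG). $\square$

The modules $A(\mathcal X)$ also provide lower bounds.

**Proposition 3.6.** *If $\mathbb Z^n$ coarsely embeds into a group $G$, then $\operatorname{Findim}\mathbb ZG\ge n$.*

*Proof.* Induction from a subgroup preserves projective dimension, so we may assume that $G$ is countable. Let $X\subseteq G$ be the image of $\mathbb Z^n$. Since $\operatorname{asdim}X=n$, Proposition 3.3 gives $\operatorname{fd}A(\{X\})\le n$.

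The description of the chain modules in the proof of Lemma 3.1 identifies $\mathbb Z\otimes_{\mathbb ZG}C_*(\{X\})$ with the uniformly finite chain complex of $X$ with integer coefficients. The homology of that complex is a coarse invariant [BW]. Hence
$$H_n(G,A(\{X\}))\cong H_n^{\mathrm{uf}}(\mathbb Z^n;\mathbb Z)\cong H_n(\mathbb Z^n,B(\mathbb Z^n))\cong\mathbb Z .$$
So $\operatorname{fd}A(\{X\})=n$, and the result follows from (J). $\square$

## 4. Applications

We apply the preceding results to complete resolutions, to groups with periodic cohomology and to Kazhdan groups.

**I. Complete resolutions and periodicity.** A *weak complete resolution* for $G$, of coincidence index $s$, is an acyclic complex $\mathbf T$ of projective $\mathbb ZG$-modules that agrees with a projective resolution of $\mathbb Z$ in degrees $\ge s$. It is *strong* if $\operatorname{Hom}_{\mathbb ZG}(\mathbf T,P)$ is acyclic for every projective module $P$.

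The group $G$ has *periodic cohomology after $s$ steps* if there is an integer $q>0$ such that the functors $H^i(G,\_)$ and $H^{i+q}(G,\_)$ are isomorphic for all $i>s$. The next observation is known (cf. [MT]); we recall its proof.

**Lemma 4.1.** *Suppose that $G$ has a weak complete resolution of coincidence index $s$, or has periodic cohomology after $s$ steps. Then $\operatorname{Findim}\mathbb ZG\le s+1$.*

*Proof.* First syzygies are $\mathbb Z$-free. So it suffices to show that $\operatorname{pd}M\le s$ for every $\mathbb Z$-free module $M$ with $\operatorname{pd}M=m<\infty$.

In the first case, the complex $\mathbf T\otimes M$ is acyclic and consists of projective modules. Its cycle modules have the form $V\otimes M$ with $V$ free over $\mathbb Z$, so they have projective dimension at most $m$. Each of them is an $m$-th syzygy of another one. Hence they are all projective. One of them is an $s$-th syzygy of $M$.

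In the second case, we use the isomorphism $\operatorname{Ext}^i_{\mathbb ZG}(M,N)\cong H^i(G,\operatorname{Hom}_{\mathbb Z}(M,N))$. These groups are periodic for $i>s$ and vanish for $i>m$. So they vanish for all $i>s$. $\square$

**Corollary 4.2.** *If $G\in\mathfrak D$, then every weak complete resolution for $G$ is strong.*

*Proof.* By Lemma 4.1 and the Theorem, every projective module $P$ has finite injective dimension. Induction on that dimension shows that $\operatorname{Hom}_{\mathbb ZG}(\mathbf T,P)$ is acyclic. $\square$

Mislin and Talelli [MT] conjectured the following equivalence for all groups. It is known for $\mathbf H\mathfrak F$-groups, by [MT], [AS] and [T1].

**Corollary 4.3.** *The following conditions are equivalent for a group $G\in\mathfrak D$:*

*(i) The group $G$ has periodic cohomology after some steps.*

*(ii) There is a finite dimensional free $G$-CW-complex homotopy equivalent to a sphere.*

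*Proof.* The implication (ii)$\Rightarrow$(i) holds for every group [MT].

Assume (i). Lemma 4.1 and the Theorem give $\operatorname{spli}\mathbb ZG<\infty$. Talelli [T1] proved that, for a group satisfying (i), this finiteness implies that cup product with an integral class of positive degree induces isomorphisms in all sufficiently high degrees, for all coefficient modules. Adem and Smith [AS] proved that the latter property implies (ii). $\square$

**II. Kazhdan groups.** A finitely presented group of asymptotic dimension one is virtually free [FW, Ge], so it cannot have property (T). Lamplighter groups show that virtual freeness fails without finite presentability. Nevertheless, the conclusion about property (T) survives. We take $k=\mathbb Q$ in this subsection.

**Lemma 4.4.** *For every group $G$ we have $\operatorname{wFindim}\mathbb QG\le\operatorname{fd}_{\mathbb QG}B(G)$.*

*Proof.* Let $M$ be a module with $\operatorname{fd}M=m<\infty$, and choose a right module $L$ with $\operatorname{Tor}_m(L,M)\ne0$. In the exact sequence
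$$0\to M\to B(G)\otimes M\to(B(G)/\mathbb Q)\otimes M\to0,$$
the last term has flat dimension at most $m$. So $\operatorname{Tor}_m(L,M)$ embeds into $\operatorname{Tor}_m(L,B(G)\otimes M)$. It follows that $m\le\operatorname{fd}(B(G)\otimes M)\le\operatorname{fd}B(G)$. $\square$

**Proposition 4.5.** *If $G$ is an infinite group with property (T), then there is a $\mathbb QG$-module of flat dimension exactly two.*

*Proof.* By a theorem of Shalom [Sh1], the group $G$ is a quotient of a finitely presented group $\Gamma$ with property (T). Let $Z$ be a finite presentation complex for $\Gamma$, and let $Y$ be its connected covering with deck group $G$.

The square summable cochains on $Y$ form the cochain complex of $Z$ with coefficients in $\ell^2G$. The first cohomology of this complex is $H^1(\Gamma,\ell^2G)$. It is zero, since the first cohomology of a Kazhdan group vanishes for all unitary coefficients, by the Delorme–Guichardet theorem [BHV].

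Let $b$ be a finitely supported rational $1$-cocycle on $Y$. Then $b$ is the coboundary of a square summable function $u$ on the vertices. Deleting the edges in the support of $b$ from the $1$-skeleton leaves finitely many components. The function $u$ is constant on each of them, so it vanishes on the infinite ones. Thus $u$ has finite support. It is rational valued, because it vanishes somewhere and its coboundary is rational.

Since $Y$ is infinite and connected, it also has no non-zero finitely supported $0$-cocycle. We therefore have an exact sequence
$$0\to C^0_c(Y;\mathbb Q)\to C^1_c(Y;\mathbb Q)\to C^2_c(Y;\mathbb Q)\to M\to0,$$
where $M$ is defined as the cokernel. This is a free resolution of $M$ over $\mathbb QG$. Its complex of coinvariants is $C^*(Z;\mathbb Q)$. Hence $\operatorname{Tor}_2^{\mathbb QG}(\mathbb Q,M)=H^0(Z;\mathbb Q)\ne0$, and so $\operatorname{fd}M=2$. $\square$

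**Corollary 4.6.** *If $G$ is an infinite group with property (T), then $\operatorname{asdim}G\ge2$ and $\operatorname{hd}_{\mathbb Q}G\ge2$. Consequently, every Kazhdan subgroup of a group of asymptotic dimension one, or of rational homological dimension one, is finite.*

*Proof.* Proposition 4.5 and Lemma 4.4 give $\operatorname{fd}_{\mathbb QG}B(G)\ge2$. This flat dimension is at most $\operatorname{asdim}G$, by Corollary 3.4. It is also at most $\operatorname{fd}_{\mathbb QG}\mathbb Q=\operatorname{hd}_{\mathbb Q}G$. The last assertion follows, since neither dimension increases on passing to a subgroup. $\square$
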